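\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathsf{poly}}
\newcommand{\Yes}{\mathcal Y}
\newcommand{\No}{\mathcal N}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=2em}
\numberwithin{equation}{section}
\title{A Short Proof of the Barrier for\\Explicit Affine Witness Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Random linear equations over $\F_2$ isolate a satisfying assignment of
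an $n$-variable circuit with probability $\Omega(1/n)$. Ben Daniel
recently proved that if a polynomial-size procedure can choose the
equations so as to succeed with probability $\Omega(n^{-\delta})$, for
a fixed $\delta<1$, then $\NP\subseteq\Ppoly$, even if it works only on
circuits with an affine satisfying set. We give a short proof of this
theorem. A dimension count shows that the equations narrow down a list
of candidate prefixes of a unique witness, and this lets us find the
witness one bit at a time. The reduction is uniform, so a uniform
procedure gives $\NP=\RP$. In a separate argument we use the same count
to obtain $\NP\subseteq\Ppoly$ from success $(2+\varepsilon)/n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The isolation lemma of Valiant and Vazirani \cite{VV} adds random parity
constraints to a satisfiable circuit on $n$ variables and leaves a
single satisfying assignment with probability $\Omega(1/n)$. Can a
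procedure that inspects the circuit do much better?

For procedures that may output any circuit accepting a subset of the
satisfying assignments, Dell, Kabanets, van Melkebeek, and Watanabe
\cite{DKMW} derived $\NP\subseteq\Ppoly$ from success noticeably above
$2/3$, and Ben Daniel \cite{BD1} lowered this to order $1/\log n$. For
procedures that output linear equations, he then reached
$n^{-\delta}$ for every fixed $\delta<1$ \cite{BD2}. That proof packs
many instances into one circuit by means of polynomials over extension
fields and a root-finding subcircuit, and assembles a decider by a
nonuniform covering argument. We show that one instance and elementary
linear algebra are enough.

\paragraph{The model.}
We work in the model of \cite{BD2}. A \emph{witness} of a Boolean
circuit $H$ is a satisfying assignment, and $\Sol(H)$ is the set of
witnesses. A \emph{filter} is a linear system $Az=b$ over $\F_2$, given
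by its coefficients. It \emph{isolates} a set $S$ if exactly one point
of $S$ solves it. An \emph{explicit affine isolator} maps the
description of a circuit $H$ to a filter on the variables of $H$. It is
randomized and nonuniform, its size is polynomial in the description
length, and the filter may depend in any way on the description and the
coins.

The isolator \emph{has success $p(n)$} if there is an $n_0\ge1$ with the
following property. Whenever $H$ has $n\ge n_0$ variables and $\Sol(H)$
is a nonempty affine subspace of $\F_2^n$, the filter isolates $\Sol(H)$
with probability at least $p(n)$. On other circuits the filter is
arbitrary.

\subsection{Results}

Our main contribution is a new proof of \cite[Theorem~1.1]{BD2}, which
is the first assertion below. The second assertion comes at no extra
cost.

\begin{theorem}[Fixed-exponent barrier]\label{thm:main}
Let $k\ge1$ be a fixed integer. If an explicit affine isolator has
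success $2/n^{k/(k+1)}$, then $\NP\subseteq\Ppoly$. If the isolator is
a uniform polynomial-time algorithm, then $\NP=\RP$.
\end{theorem}

The versions in \cite{BD2} for general exponents and for unions of
filters follow at once.

\begin{corollary}[General exponents and unions]\label{cor:unions}
Fix $\beta,\delta\ge0$ with $\beta+\delta<1$. Allow the isolator to
output a list of at most $n^\beta$ filters, and count it as successful
when exactly one witness lies in the union of their solution sets. Then
success $\Omega(n^{-\delta})$ implies $\NP\subseteq\Ppoly$.
\end{corollary}
\begin{proof}
If the union contains exactly one witness, so does one of its members.
Outputting a random member therefore gives an ordinary isolator with
success $\Omega(n^{-\beta-\delta})$. Apply Theorem~\ref{thm:main} with
$k/(k+1)>\beta+\delta$.
\end{proof}

Closer to $1/n$, the conclusions of \cite[Theorem~1.3]{BD2} are
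superpolynomial circuit upper bounds, and success $C/n$ is left open.
A supplementary argument, not needed for Theorem~\ref{thm:main}, gives
the full collapse in all these cases, provided $C>2$ in the last.

\begin{theorem}[The endpoint]\label{thm:endpoint}
Fix $\varepsilon>0$. If an explicit affine isolator has success
$(2+\varepsilon)/n$, then $\NP\subseteq\Ppoly$.
\end{theorem}

\subsection{Proof overview}

By \cite{VV}, it suffices to find the witness $w$ of a uniquely
satisfiable circuit $E$ on $q$ variables. Suppose we hold a list of at
most $m$ candidate prefixes of $w$, one of which is correct.

\paragraph{Turning a prefix into a dimension.}
Add $m$ new variables $y$. When the assignment to $E$ begins with the
$j$th candidate, require the last nonzero coordinate of $y$ to be the
$j$th. The satisfying set is now affine of dimension $j-1$, where $j$
is the position of the correct candidate.

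\paragraph{Reading the filter.}
A filter that isolates this set nearly reveals $j$. From its
coefficients alone we can compute $q+2$ values that include $j$,
however large $m$ is. About $qn^{k/(k+1)}$ runs of the isolator are
very likely to contain a success. When $m$ is a large enough power of
$q$, these runs together name at most $m/2$ candidates. We keep those,
extend each by one bit, and repeat.

\subsection{Scope and related work}

The model, the statement of the barrier, and the idea of testing
filters against the cells of a flag are from \cite{BD2}, which traces
the cells to Bamberg, Filmus, Ihringer, and Kurz \cite{BFIK}. The case
$q=0$ of our Lemma~\ref{lem:shortlist} is essentially
\cite[Lemma~3.1]{BD2}. What we add is that the cell can be selected by
the unknown witness itself, at the price of $q$ more possible answers.
Pruning a search tree to polynomial width is a classical technique from
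the study of sparse sets \cite{For,OW}. Sivakumar \cite{Siv} also
recovers a unique witness from short lists of candidate values, by list
decoding. The only outside result in our proof of
Theorem~\ref{thm:main} is the reduction of \cite{VV}.

For Theorem~\ref{thm:endpoint} we use pools of instances as in
\cite{DKMW,BD1,BD2}, a random choice of regions with a union bound as
in \cite{BD1}, the hybrid argument \cite{GM}, and the minimax argument
familiar from \cite{Imp}. The paper \cite{BD1} mentions a further
report on cryptographic reductions and checkable filters, which we have
not seen. Our results use no cryptographic assumption.

\paragraph{Organization.}
Section~\ref{sec:model} recalls the reduction to unique satisfiability.
Sections~\ref{sec:flag} and~\ref{sec:search} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:endpoint} proves
Theorem~\ref{thm:endpoint}.

\section{Model and conventions}\label{sec:model}

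Linear algebra is over $\F_2$, and $[m]=\{1,\ldots,m\}$. Circuits have
a standard encoding, in which the number of variables is at most the
description length. A polynomial-time algorithm that calls the isolator
is a randomized nonuniform polynomial-size procedure: hardwire the
isolator for every length up to the running time. If the isolator is
uniform, so is the procedure.

\begin{lemma}[Valiant--Vazirani transfer]\label{lem:VV}
Suppose a randomized nonuniform polynomial-size procedure always rejects
unsatisfiable circuits and accepts each uniquely satisfiable circuit
with probability at least $1/2$. Then $\NP\subseteq\Ppoly$. If the
procedure is uniform, then $\NP=\RP$.
\end{lemma}
\begin{proof}
The randomized polynomial-time reduction of \cite{VV} keeps
unsatisfiable formulas unsatisfiable, and makes a satisfiable formula of
length $s$ uniquely satisfiable with probability $\Omega(1/s)$. Run the
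procedure on $O(s^2)$ independent outputs of this reduction, and accept
if any run accepts. This decides satisfiability with one-sided error
below $2^{-s}$, which proves the uniform claim. As in \cite{Adl}, a
union bound gives one choice of coins that is correct on all formulas of
length $s$. Hardwire it.
\end{proof}

\section{The flag partition and shortlists}\label{sec:flag}

This section extracts from a filter a short list of the cells that it
could be isolating. For $j\in[m]$, the $j$th \emph{cell} is the
nonempty affine set
\[
 K_j=\{y\in\F_2^m: y_j=1,\ y_{j+1}=\cdots=y_m=0\}.
\]
Let $q\ge0$, and write a filter on the variables
$(x,y)\in\F_2^q\times\F_2^m$ as
\[
 A_0x+y_1v_1+\cdots+y_mv_m=b.
\]
Let $W$ be the span of $b$ and the $q$ columns of $A_0$, so that
$\dim W\le q+1$. Let $V_j$ be the span of $v_1,\ldots,v_j$, with
$V_0=\{0\}$. The \emph{shortlist} of the filter is the set of
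$j\in[m]$ such that
\begin{enumerate}[label=(\roman*)]
\item $v_1,\ldots,v_{j-1}$ are linearly independent, and
\item $v_j\in W+V_{j-1}$.
\end{enumerate}
Gaussian elimination computes it in polynomial time.

\begin{lemma}[Shortlists]\label{lem:shortlist}
If a filter isolates $\{w\}\times K_j$ for some $w\in\F_2^q$, then $j$
is on its shortlist. Every shortlist has at most $q+2$ elements.
\end{lemma}
\begin{proof}
Isolating $\{w\}\times K_j$ means that
\[
 y_1v_1+\cdots+y_{j-1}v_{j-1}=v_j+b+A_0w
\]
has exactly one solution $(y_1,\ldots,y_{j-1})$. Uniqueness gives (i),
and existence gives (ii).

Now let $t$ be the largest element of a nonempty shortlist, and let $c$
be the number of its other elements. Each of the $t-1$ steps of the
chain $W\subseteq W+V_1\subseteq\cdots\subseteq W+V_{t-1}$ raises the
dimension by at most one, and by (ii) at least $c$ of them do not raise
it. Using (i) for $t$, we get
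\[
 t-1=\dim V_{t-1}\le\dim(W+V_{t-1})\le(q+1)+(t-1)-c.
\]
Hence $c\le q+1$.
\end{proof}

\section{From the isolator to the unique witness}\label{sec:search}

We now use shortlists to keep a search over prefixes narrow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the procedure required by Lemma~\ref{lem:VV}. Its input is
a circuit $E$ on $q\ge1$ variables; a circuit without variables is
simply evaluated. Put
\[
 M=2(q+2)^2+n_0,\qquad n=M^{k+1},\qquad m=n-q,\qquad R=qM^k.
\]
These numbers are polynomial in $q$. The success guarantee at arity $n$
is $2/M^k$. Also $n\ge2(q+2)^2M^k\ge2R(q+2)+q$, so
\begin{equation}\label{eq:half}
 R(q+2)\le m/2.
\end{equation}

\paragraph{The procedure.}
Start with a list containing only the empty string, and perform $q$
rounds of the following steps.
\begin{enumerate}
\item Replace each string $u$ on the list by $u0$ and $u1$. Call the
resulting strings $u_1,\ldots,u_r$. They are distinct and of equal
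length.
\item Build the following circuit on $q+m=n$ variables:
\[
 H(x,y)=E(x)\wedge\bigvee_{j=1}^{r}
 \bigl[\,u_j\text{ is a prefix of }x\ \text{ and }\ y\in K_j\,\bigr].
\]
\item Run the isolator on $H$ independently $R$ times. Keep $u_j$ if
and only if $j$ is on at least one of the $R$ shortlists.
\end{enumerate}
After the last round, accept if some string on the list satisfies $E$.

\paragraph{Size.}
Whatever filters are returned, Lemma~\ref{lem:shortlist} and
\eqref{eq:half} leave at most $m/2$ strings after each round. Thus
$r\le m$ in every round, step~2 is well defined, and the procedure runs
in polynomial time with calls to the isolator.

\paragraph{Correctness.}
An unsatisfiable $E$ is never accepted. Suppose $E$ has the unique
witness $w$, and a round begins with a prefix of $w$ on the list. Then
exactly one $u_j$ is a prefix of $w$, so
\[
 \Sol(H)=\{w\}\times K_j,
\]
which is a nonempty affine set. Each run isolates it with probability
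at least $2/M^k$, and in that case $j$ is on the shortlist by
Lemma~\ref{lem:shortlist}. So the round discards $u_j$ with probability
at most $(1-2/M^k)^R\le e^{-2q}$. Over all $q$ rounds the failure
probability is at most $qe^{-2q}<1/2$. If no round fails, $w$ is on the
final list and we accept. Lemma~\ref{lem:VV} gives both conclusions.
\end{proof}

\section{Success probabilities closer to \texorpdfstring{$1/n$}{1/n}}
\label{sec:endpoint}

The term $q$ in Lemma~\ref{lem:shortlist} is the cost of not knowing
the witness. To prove Theorem~\ref{thm:endpoint} we avoid this cost by
supplying a witness as advice.

Let $\ell$ be large. Let $\Yes$ and $\No$ be the sets of length-$\ell$
circuit descriptions with exactly one witness and with none. By
Lemma~\ref{lem:VV} it suffices to separate them by a circuit of size
polynomial in $\ell$, so we may assume both are nonempty. Give every
such circuit exactly $\ell$ variables by forcing the added ones to
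zero. Put
\[
 n=\ell^2,\qquad d=\lceil6\log_2n\rceil,\qquad N=2^d,\qquad
 m=n-\ell-d=(1-o(1))n,
\]
and identify $[N]$ with $\F_2^d$. For
$E_1,\ldots,E_N\in\Yes\cup\No$ and a table $h\colon[N]\to[m]$, define
\[
 H(i,x,y)=E_i(x)\wedge[\,y\in K_{h(i)}\,].
\]
All the $E_i$ read the same block $x$, so $H$ has $n$ variables. Its
description length is polynomial in $\ell$. If $E_i\in\Yes$ has witness
$w_i$, write $S_i=\{(i,w_i)\}\times K_{h(i)}$. Given $i$, $w_i$, and
$h$, Gaussian elimination decides whether a filter isolates $S_i$.

\begin{lemma}[Random tables]\label{lem:table}
Fix $w_1,\ldots,w_N$ and choose $h$ uniformly. With probability
$1-o(1/n)$, every filter isolates at most a fraction $2/m+n^{-3/2}$ of
the sets $S_1,\ldots,S_N$.
\end{lemma}
\begin{proof}
Fix a filter. Substituting $(i,w_i)$ leaves a filter on $y$ alone,
which isolates at most two cells by Lemma~\ref{lem:shortlist} with
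$q=0$. So the events that the filter isolates $S_i$ are independent,
each of probability at most $2/m$. By Hoeffding's inequality, the stated
fraction is exceeded with probability at most
$e^{-2N/n^3}\le e^{-2n^3}$. Every filter is equivalent to one with $n$
equations, so a union bound over $2^{n(n+1)}$ filters finishes the
proof.
\end{proof}

\begin{lemma}[Weak distinguishers]\label{lem:hybrid}
Assume success $(2+\varepsilon)/n$, and put
$\gamma=\varepsilon/(2nN)$. For all large $\ell$ and all distributions
$\mu$ on $\Yes$ and $\nu$ on $\No$, some circuit $D$ satisfies
\[
 \Pr_{E\sim\nu}[D(E)=1]-\Pr_{E\sim\mu}[D(E)=1]\ge\gamma.
\]
Its size is bounded by a polynomial in $\ell$ that does not depend on
$\mu$ or $\nu$.
\end{lemma}
\begin{proof}
For $0\le t\le N$, consider the following experiment. Choose $i\in[N]$
and $h$ uniformly. Draw the $E_j$ independently, from $\mu$ if $j\le t$
or $j=i$, and from $\nu$ otherwise. Run the isolator on $H$, and let
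$p_t$ be the probability that its filter isolates $S_i$.

For $t=0$ we have $\Sol(H)=S_i$, so $p_0\ge(2+\varepsilon)/n$. For
$t=N$, the index $i$ is independent of the circuits, the table, and the
filter taken together, so Lemma~\ref{lem:table} gives
$p_N\le(2+o(1))/n$. Hence $p_{t-1}-p_t\ge\gamma$ for some $t$.

Experiments $t-1$ and $t$ coincide when $i=t$. Otherwise their only
difference is that $E_t$ comes from $\nu$ in the first and from $\mu$
in the second. By averaging, we can fix $i\ne t$, the table, the $E_j$
with $j\ne t$, and the isolator's coins so that the gap remains at
least $\gamma$. With these choices and $w_i$ hardwired, a
polynomial-size circuit $D$ computes the outcome from $E_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Consider the finite zero-sum game in which one player picks a circuit
$D$ within the size bound of Lemma~\ref{lem:hybrid}, the other picks
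$(E,E')\in\Yes\times\No$, and the first player receives $D(E')-D(E)$.
Against a distribution on pairs, the expected payoff depends only on
the two marginals, so the lemma shows that the value is at least
$\gamma$. By the minimax theorem there is a distribution on circuits
for which $f(E)=\Pr_D[D(E)=1]$ satisfies $f(E')-f(E)\ge\gamma$ for all
pairs. By Hoeffding's inequality and a union bound over $2^\ell$
descriptions, the average of some $O(\ell/\gamma^2)$ of these circuits
is within $\gamma/3$ of $f$ everywhere. Comparing this average with a
hardwired threshold separates $\Yes$ from $\No$ in polynomial size.
Hardwire the finitely many small lengths and apply
Lemma~\ref{lem:VV}.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Linear equations that isolate an affine set give away information about
its dimension. When the dimension encodes a prefix of a witness, this
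information suffices to find the witness. We close with two questions.
\begin{enumerate}
\item \emph{Uniformity at the endpoint.} Does a uniform isolator with
success $C/n$, for a large constant $C$, give $\NP=\RP$? Our proof of
Theorem~\ref{thm:endpoint} needs advice.
\item \emph{Implicit filters.} Both proofs read the coefficients of the
filter. The question of \cite{BD2} about filters given only as circuits
remains open.
\end{enumerate}

\end{document}
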